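\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}

\title{On the local splitting of affinely nonrigid sub-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Eisenhart, a Riemannian metric that shares its parameterized geodesics with a metric other than its constant multiples splits locally as a product. Lin and Zelenko carried this over to sub-Riemannian metrics on step $2$ distributions with $\mathrm{ad}$-surjective Tanaka symbols, and Sinkule and Zelenko to all step $2$ distributions. We give a short self-contained proof of the Lin--Zelenko theorem, in which the product coordinates are derivatives of the energy of a geodesic with respect to its endpoint. The hypothesis on the symbol serves only to find one regular point of the exponential map. Such points always exist by a theorem of Agrachev, so the same proof works for every bracket-generating distribution and confirms a conjecture of Jean, Maslovskaya, and Zelenko.
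\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Riemannian case: common geodesics and splitting}
Multiplying a Riemannian metric by a positive constant does not change its parameterized geodesics. On a product one has more freedom, since each factor can be rescaled by its own constant. Eisenhart \cite{Eis} showed that locally nothing else can happen: if two metrics have the same parameterized geodesics and are not constant multiples of each other, then both split as products. This is a local counterpart of the de Rham decomposition \cite{deR}. Its usual proof relies on the common Levi-Civita connection of the two metrics, a tool that is missing in the sub-Riemannian setting.

\subsection{The sub-Riemannian case: the splitting conjecture}
All objects below are $C^\infty$, and $[1:n]$ stands for $\{1,\dots,n\}$. A \emph{sub-Riemannian structure} $(M,D,g)$ consists of a manifold $M$, a subbundle $D\subset TM$, and a metric $g$ on $D$. We always require $D$ to be \emph{bracket-generating}: its sections and their iterated Lie brackets span every tangent space. We set $n=\dim M$ and $m=\operatorname{rank}D$.

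Curves tangent to $D$ are called \emph{horizontal}. By \emph{geodesics} we mean the projections to $M$ of the Pontryagin extremals, normal or abnormal, of the energy
\[
E_g(\gamma)=\frac12\int_0^1 g(\dot\gamma,\dot\gamma)\,dt
\]
on horizontal curves. Their equations are recalled in Section \ref{energy_sec}.

\begin{Def}
Metrics $g_1,g_2$ on $D$ are \emph{affinely equivalent} in an open set $U$ if their geodesics in $U$ coincide up to affine changes of the parameter. The metric $g_1$ is \emph{affinely rigid} near $q_0$ if every metric affinely equivalent to it in a connected neighborhood of $q_0$ is a constant multiple of it there.
\end{Def}

\begin{Def}
The \emph{product} of sub-Riemannian structures $(M_i,D_i,b_i)$, $i\in[1:k]$, is the manifold $M_1\times\dots\times M_k$ with the distribution $D_1\oplus\dots\oplus D_k$ and the metric $\sum_i\pi_i^*b_i$, where $\pi_i$ is the projection to $M_i$. A structure \emph{admits a product structure} if it is a product of at least two factors of positive dimension.
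\end{Def}

\begin{Conj}[Jean, Maslovskaya, Zelenko \cite{JMZ}; see \cite{LZ}]\label{conj}
Near any point, a sub-Riemannian metric either is affinely rigid or admits a product structure.
\end{Conj}

\section{The Tanaka symbol in earlier work and the main result}

\subsection{Step 2 distributions}
Suppose that $D$ has step $2$, that is, $D\neq TM$ and $D+[D,D]=TM$. Its \emph{Tanaka symbol} at $q$ is the graded Lie algebra $D(q)\oplus T_qM/D(q)$ whose bracket is induced by that of vector fields. The symbol is \emph{$\mathrm{ad}$-surjective} if $\mathrm{ad}\,v:D(q)\to T_qM/D(q)$ is onto for some $v\in D(q)$. Our first aim is a simple proof of the main theorem of \cite{LZ}.

\begin{theorem}[Lin, Zelenko]\label{LZthm}
Let $D$ be a step $2$ distribution with $\mathrm{ad}$-surjective Tanaka symbols. Every sub-Riemannian metric on $D$ that fails to be affinely rigid near $q_0$ admits a product structure in some neighborhood of $q_0$.
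\end{theorem}

The contact and quasi-contact cases go back to Zelenko \cite{Z}. In \cite{JMZ} the splitting was obtained for nilpotent approximations, and the equivalence problem was reduced to an infinite linear system with polynomial coefficients, the fundamental algebraic system. The proof in \cite{LZ} builds on these results and computes coefficients of minors of that system in special frames. Recently Sinkule and Zelenko \cite{SZ} simplified this computation by encoding the frames in graphs. They proved Conjecture \ref{conj} for all step $2$ distributions, along with a classification of projectively equivalent pairs, which we do not address. To our knowledge, the conjecture has remained open in higher step.

\subsection{The main result}
Theorem \ref{LZthm} and Conjecture \ref{conj} are both contained in the following statement.

\begin{theorem}\label{mainthm}
Let $D$ be a bracket-generating distribution, and let $g_1,g_2$ be metrics on $D$ that are affinely equivalent in a connected neighborhood of $q_0$. Then near $q_0$ the structure $(M,D,g_1)$ is a product of structures $(M_i,D_i,b_i)$, $i\in[1:k]$, of positive dimension, and
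\begin{equation}\label{normal_form}
g_1=\sum_{i=1}^k\pi_i^*b_i,\qquad g_2=\sum_{i=1}^kC_i\,\pi_i^*b_i
\end{equation}
with pairwise distinct constants $C_i>0$. If $g_2$ is not a constant multiple of $g_1$ in the given neighborhood, then $k\ge2$.
\end{theorem}

The idea is to view the two energies of one and the same geodesic as functions of its endpoints. Equality of their mixed partial derivatives produces coordinates whose horizontal gradients diagonalize $g_2$ with respect to $g_1$. Conservation of the $g_2$-speed then shows that these are product coordinates. We need neither the fundamental algebraic system, nor nilpotent approximations, nor any result of \cite{JMZ,LZ,SZ,Z}. Under the hypothesis of Theorem \ref{LZthm} the proof uses only calculus and the definition of geodesics. For general $D$ it uses in addition Agrachev's theorem on the existence of smooth points (Theorem \ref{agr}), which concerns a single metric.

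Several ingredients are known. The energy as a function of the endpoints is Hamilton's principal function. Comparing its mixed derivatives for two metrics is a generating-function version of the comparison of two symplectic forms by Topalov and Matveev \cite{TM}. The transition operator, the constancy of its eigenvalues, and the existence of a quadratic first integral all appear in \cite{JMZ}, following \cite{Z}. The last two facts are reproved here along the way. The new step is the construction of coordinates in Proposition \ref{coord_prop}.

\section{Extremals and the two-point energy}\label{energy_sec}

We work in a coordinate neighborhood $U$ of $q_0$ in which $D$ is trivial and $g_1,g_2$ are affinely equivalent. Let $g$ be either metric, let $X_1,\dots,X_m$ be a $g$-orthonormal frame of $D$, and let $\gamma$ be a horizontal curve with $\dot\gamma=\sum_au_aX_a$. A \emph{Pontryagin extremal} over $\gamma$ is a nonzero pair $(\nu,p(\cdot))$, with $\nu\in\{0,1\}$ and $p(t)\in T^*_{\gamma(t)}M$, such that
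\begin{equation}\label{pmp}
\dot p=-\sum_{a=1}^m u_a\,\partial_q\langle p,X_a\rangle,\qquad \langle p,X_a\rangle=\nu u_a,\quad a\in[1:m]
\end{equation}
(see \cite{ABB,AS}). It is \emph{normal} if $\nu=1$ and \emph{abnormal} if $\nu=0$. For $\nu=1$ these are Hamilton's equations for $h=\frac12\sum_a\langle p,X_a\rangle^2$. In this case
\begin{equation}\label{legendre}
\langle p,v\rangle=g(\dot\gamma,v)\quad\text{for all } v\in D(\gamma(t)),
\end{equation}
and $g(\dot\gamma,\dot\gamma)=2h$ is constant along $\gamma$.

If $(\nu,p(t))$ is an extremal over $\gamma(t)$ and $c\ne0$, then $(\nu,c\,p(ct+d))$ is an extremal over $\gamma(ct+d)$. So $g_1$ and $g_2$ have the same \emph{parameterized} geodesics in $U$.

\begin{Lemma}[first variation]\label{var_lem}
Let $\gamma_\varepsilon:[0,1]\to U$ be a smooth family of horizontal curves, let $\xi=\partial_\varepsilon\gamma_\varepsilon|_{\varepsilon=0}$, and let $(\nu,p)$ be an extremal of $g$ over $\gamma_0$. Then
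\[
\nu\,\partial_\varepsilon E_g(\gamma_\varepsilon)\big|_{\varepsilon=0}=\langle p(1),\xi(1)\rangle-\langle p(0),\xi(0)\rangle .
\]
\end{Lemma}

\begin{proof}
Let $\delta u_a$ be the variation of $u_a$. Then $\dot\xi=\sum_a\bigl(\delta u_a\,X_a+u_a(\partial_qX_a)\xi\bigr)$, so \eqref{pmp} gives $\frac{d}{dt}\langle p,\xi\rangle=\nu\sum_au_a\,\delta u_a$. Integrate over $[0,1]$.
\end{proof}

From now on $h$ is the Hamiltonian of $g_1$. For $p\in T_x^*M$, let $\exp_x(p)$ be the position at time $1$ of the normal $g_1$-geodesic with initial covector $p$, provided that this geodesic stays in $U$.

\begin{Prop}\label{reg_prop}
There is $p_0\in T^*_{q_0}M$ at which $\exp_{q_0}$ is defined and has invertible differential.
\end{Prop}

The proof, which involves only $g_1$, is given in Appendix \ref{app}. It is the one place where the step or the symbol of $D$ is mentioned.

By the inverse function theorem, $(x,p)\mapsto(x,\exp_xp)$ maps a neighborhood of $(q_0,p_0)$ diffeomorphically onto a product $V\times W$ of open subsets of $U$, with $q_0\in V$. Write the inverse as $(x,y)\mapsto(x,p(x,y))$. Let $\gamma_{x,y}$ be the $g_1$-geodesic from $x$ to $y$ with initial covector $p(x,y)$, and define smooth functions on $V\times W$ by
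\[
f_1(x,y)=E_{g_1}(\gamma_{x,y}),\qquad f_2(x,y)=E_{g_2}(\gamma_{x,y}).
\]
Their mixed second derivatives $B_i=d_xd_yf_i$ are bilinear forms on $T_xM\times T_yM$.

The \emph{transition operator} $S_q:D(q)\to D(q)$ is defined by $g_2(v,v')=g_1(S_qv,v')$. It is $g_1$-self-adjoint and positive. For a covector $p$ at $q$, let $p^\sharp\in D(q)$ be the vector $g_1$-dual to $p|_{D(q)}$. Put $\nabla\varphi=(d\varphi)^\sharp$ for functions $\varphi$, and
\[
h(q,p)=\tfrac12g_1(p^\sharp,p^\sharp),\qquad K(q,p)=\tfrac12g_2(p^\sharp,p^\sharp).
\]

\begin{Prop}\label{two_point}
For all $(x,y)\in V\times W$ the form $B_1$ is nondegenerate, and
\begin{equation}\label{key}
B_1(S_xv,w)=B_1(v,S_yw)\qquad\text{for all } v\in D(x),\ w\in D(y).
\end{equation}
Moreover, the Poisson bracket $\{h,K\}$ vanishes on $T^*V$.
\end{Prop}

\begin{proof}
Fix $(x,y)$. Let $(1,p(t))$ be the $g_1$-extremal over $\gamma=\gamma_{x,y}$ with $p(0)=p(x,y)$. Since $\gamma$ is also a $g_2$-geodesic, it carries a $g_2$-extremal $(\nu,P(t))$. Varying $x$ and $y$ and applying Lemma \ref{var_lem} to each metric, we obtain
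\begin{equation}\label{df}
d_xf_1=-p(0),\quad d_yf_1=p(1),\qquad \nu\,d_xf_2=-P(0),\quad \nu\,d_yf_2=P(1).
\end{equation}
The first equality shows that $B_1=-\partial p(x,y)/\partial y$, which is invertible. If $\nu=0$, then $P(0)=0$, hence $P\equiv0$ by \eqref{pmp}, and this is excluded. Thus $\nu=1$.

By \eqref{legendre}, $\langle P,v\rangle=g_2(\dot\gamma,v)=\langle p,Sv\rangle$ for horizontal $v$. So \eqref{df} gives, on all of $V\times W$,
\[
d_xf_2(v)=d_xf_1(S_xv)\quad(v\in D(x)),\qquad d_yf_2(w)=d_yf_1(S_yw)\quad(w\in D(y)).
\]
Differentiate the first identity in $y$ along $w$, and the second in $x$ along $v$. Both left-hand sides become $B_2(v,w)$, and \eqref{key} follows.

Finally, $\gamma$ is a normal $g_2$-geodesic, so $K(\gamma(t),p(t))=\frac12g_2(\dot\gamma,\dot\gamma)$ is constant. Hence $\{h,K\}$ vanishes at $(x,p(x,y))$. As $y$ varies, these covectors fill an open subset of $T_x^*M$. Since $\{h,K\}$ is a polynomial on this fiber, it vanishes on the whole fiber.
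\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\subsection{The two steps of the proof}
The theorem is read off, in Subsection \ref{final_sec}, from the following two propositions.

\begin{Prop}\label{coord_prop}
There are coordinates $z_1,\dots,z_n$ near $q_0$ and constants $\lambda_1,\dots,\lambda_n>0$ such that
\[
S\,\nabla z_r=\lambda_r\nabla z_r,\qquad r\in[1:n].
\]
\end{Prop}

Take the domain of these coordinates to be a box contained in $V$. Let $C_1,\dots,C_k$ be the distinct numbers among the $\lambda_r$, and let $\I_i=\{r:\lambda_r=C_i\}$. The box is then a product $M_1\times\dots\times M_k$, where $M_i$ has coordinates $z_r$, $r\in\I_i$. Set
\[
Z_r=\nabla z_r,\qquad g^{rs}=g_1(Z_r,Z_s)=Z_r(z_s).
\]
The fields $Z_r$ span $D$ at every point. Since $S$ is self-adjoint, $g^{rs}=0$ whenever $\lambda_r\ne\lambda_s$. Therefore
\begin{equation}\label{Z}
Z_r=\sum_{s\in\I_i}g^{rs}\,\partial_{z_s},\qquad r\in\I_i.
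\end{equation}

\begin{Prop}\label{sep_prop}
For each $i\in[1:k]$, the functions $g^{rs}$ with $r,s\in\I_i$ depend only on the coordinates of $M_i$, and the fields $Z_r$, $r\in\I_i$, are bracket-generating on $M_i$.
\end{Prop}

\subsection{Proof of Proposition \ref{coord_prop}}
To each $y\in W$ and each eigenvector $w\in D(y)$ of $S_y$, say $S_yw=\lambda w$, we attach the function
\[
\varphi_{y,w}(x)=d_yf_1(x,y)(w),\qquad x\in V.
\]
Its differential is $B_1(\cdot,w)$. By \eqref{key}, $d\varphi_{y,w}(S_xv)=\lambda\,d\varphi_{y,w}(v)$ for all $x\in V$ and $v\in D(x)$. In other words,
\[
S\,\nabla\varphi_{y,w}=\lambda\,\nabla\varphi_{y,w}\quad\text{on } V,
\]
and the number $\lambda$ does not depend on $x$.

It remains to see that the differentials of these functions span $T^*_{q_0}M$, for then $n$ of them form the required coordinates. Suppose that they all vanish on some $v\in T_{q_0}M$, and consider
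\[
\psi(y)=d_xf_1(q_0,y)(v),\qquad y\in W.
\]
Then $d\psi(w)=B_1(v,w)=0$ for every $y\in W$ and every eigenvector $w$ of $S_y$. These eigenvectors span $D(y)$. So $\psi$ is annihilated by all sections of $D$ over $W$, and hence by all their iterated brackets. As $D$ is bracket-generating, $d\psi=0$. This means that $B_1(v,\cdot)=0$, and $v=0$ because $B_1$ is nondegenerate. \qed

\subsection{Proof of Proposition \ref{sep_prop}}
For $p=\sum_rp_r\,dz_r$ we have $p^\sharp=\sum_rp_rZ_r$, so that
\[
h=\frac12\sum_{s,l}g^{sl}p_sp_l,\qquad K=\frac12\sum_{s,l}\lambda_s\,g^{sl}p_sp_l .
\]
Thus $\sum_sh_{p_s}\partial_{z_s}=\sum_rp_rZ_r$ and $\sum_sK_{p_s}\partial_{z_s}=\sum_r\lambda_rp_rZ_r$. By Proposition \ref{two_point},
\[
0=\{h,K\}=\frac12\sum_{r,s,l}(\lambda_s-\lambda_r)\,Z_r(g^{sl})\,p_rp_sp_l .
\]
A term can be nonzero only if $s,l$ lie in one set $\I_j$ and $r$ lies in a different set $\I_i$. The monomial of such a term arises only from the triples $(r,s,l)$ and $(r,l,s)$, which have equal coefficients. Consequently,
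\begin{equation}\label{sep}
Z_r(g^{sl})=0\qquad\text{for } r\in\I_i,\ \ s,l\in\I_j,\ \ i\ne j .
\end{equation}

Let $\mathcal L_i$ be the real Lie algebra generated by the fields $Z_r$, $r\in\I_i$. By \eqref{Z} and \eqref{sep}, $\mathcal L_i$ commutes with $\mathcal L_j$ for $i\neq j$. So $\mathcal L_1+\dots+\mathcal L_k$ is the Lie algebra generated by all the $Z_r$. Its values span every tangent space, because the $Z_r$ span $D$ and $D$ is bracket-generating. By \eqref{Z}, the fields of $\mathcal L_i$ are tangent to the factor $M_i$. Hence at every point their values span exactly $\operatorname{span}\{\partial_{z_r}:r\in\I_i\}$.

By \eqref{sep}, every field of $\mathcal L_i$ annihilates $g^{sl}$ for $s,l\in\I_j$, $j\ne i$. Hence these $g^{sl}$ do not depend on the coordinates of $M_i$. This gives the first assertion. By \eqref{Z}, the $Z_r$ with $r\in\I_i$ are then vector fields on $M_i$, and the previous paragraph gives the second assertion. \qed

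\subsection{Completing the proof}\label{final_sec}
Let $D_i\subset TM_i$ be the span of the fields $Z_r$, $r\in\I_i$. Then $D=D_1\oplus\dots\oplus D_k$. The dimensions of the $D_i$ are functions on different factors and have the constant sum $m$, so each is constant. By Proposition \ref{sep_prop}, $D_i$ is a bracket-generating distribution on $M_i$. In particular, it has positive rank.

The summands $D_i$ are $g_1$-orthogonal, and for $r,s\in\I_i$ the product $g_1(Z_r,Z_s)=g^{rs}$ is a function on $M_i$. Hence $g_1=\sum_i\pi_i^*b_i$ for metrics $b_i$ on $D_i$. Since $S=C_i\,\mathrm{Id}$ on $D_i$, we obtain \eqref{normal_form}.

In particular, the spectrum of $S$ equals $\{C_1,\dots,C_k\}$ at all points near $q_0$. The same argument applies at every point of the connected neighborhood in which the metrics are equivalent, so the spectrum is constant there. If $k=1$, it follows that $g_2=C_1g_1$ in that whole neighborhood. This proves Theorem \ref{mainthm}, and with it Theorem \ref{LZthm} and Conjecture \ref{conj}. \qed

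\begin{rk}
One can split again any factor that is not affinely rigid. Dimensions decrease at each stage, so this ends with a local product of affinely rigid structures.
\end{rk}

\appendix

\section{Proof of Proposition \ref{reg_prop}}\label{app}

\subsection{The \texorpdfstring{$\mathrm{ad}$}{ad}-surjective case}
This case suffices for Theorem \ref{LZthm}. The argument is the classical one showing that short arcs have no conjugate points (compare \cite[Chapter 21]{AS}).

Let $X_1,\dots,X_m$ be a $g_1$-orthonormal frame. Choose $v\in D(q_0)$ with $\mathrm{ad}\,v$ surjective, and a covector $\bar p$ at $q_0$ with $\bar p^{\,\sharp}=v$. Let $(q(t),p(t))$, $t\in[0,\tau_0]$, be an arc over $U$ of the normal extremal starting at $(q_0,\bar p)$, and write $\dot q=\sum_au_aX_a$. We claim that $p_0=\tau\bar p$ has the required property for small $\tau>0$.

As $h$ is quadratic in $p$, the map $p\mapsto\exp_{q_0}(\tau p)$ is the time $\tau$ flow followed by the projection to $M$. So we must show that every solution of the linearized system
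\begin{equation}\label{jacobi}
\dot\xi=h_{pq}\xi+h_{pp}\eta,\qquad \dot\eta=-h_{qq}\xi-h_{qp}\eta
\end{equation}
with $\xi(0)=\xi(\tau)=0$ has $\eta(0)=0$. Note that $h_{pp}\eta=\sum_a\langle\eta,X_a\rangle X_a$, and put
\[
J=\int_0^\tau\langle\eta,h_{pp}\eta\rangle\,dt=\int_0^\tau\sum_a\langle\eta,X_a\rangle^2\,dt .
\]
Below, $c$ is a constant that depends only on the arc over $[0,\tau_0]$. By \eqref{jacobi} we have $\frac d{dt}\langle\eta,\xi\rangle=\langle\eta,h_{pp}\eta\rangle-\langle h_{qq}\xi,\xi\rangle$, and integration gives
\[
J\le c\,\tau\max_{[0,\tau]}|\xi|^2 .
\]
On the other hand, the Gronwall and Cauchy--Schwarz inequalities, applied to the first equation of \eqref{jacobi}, give
\[
\max_{[0,\tau]}|\xi|^2\le c\,\tau J .
\]
If $c\tau<1$, it follows that $\xi\equiv0$ and $\langle\eta,X_b\rangle\equiv0$ on $[0,\tau]$ for all $b$. The second equation of \eqref{jacobi} then reads $\dot\eta=-\sum_au_a\,\partial_q\langle\eta,X_a\rangle$, whence
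\[
0=\frac d{dt}\langle\eta,X_b\rangle=\sum_au_a\langle\eta,[X_a,X_b]\rangle .
\]
At $t=0$ we find that $\eta(0)$ annihilates $D(q_0)$ and the image of $\mathrm{ad}\,v$. So $\eta(0)=0$. \qed

\subsection{Arbitrary bracket-generating distributions}
Here we use the following result.

\begin{theorem}[{Agrachev \cite[Theorem 1 of the arXiv version]{Agr}; see also \cite[Chapter 11]{ABB}}]\label{agr}
Let $N$ be a connected complete Riemannian manifold, let $D$ be a bracket-generating distribution on $N$ with the induced metric, and let $q_0\in N$. Call $q\in N$ \emph{smooth} if $q=\exp_{q_0}(p)$ for a regular point $p$ of $\exp_{q_0}$ whose geodesic is the unique horizontal length minimizer from $q_0$ to $q$. Then the smooth points form an open dense subset of $N$.
\end{theorem}

We may assume that $U$ is connected. Extend $g_1$ to a Riemannian metric on $U$, and alter it outside a compact neighborhood $U'\subset U$ of $q_0$ so that it becomes complete. By Theorem \ref{agr}, there are smooth points arbitrarily close to $q_0$. The sub-Riemannian distance is continuous, so the minimizer to a sufficiently close smooth point stays in the interior of $U'$, where the metric on $D$ is still $g_1$. Its initial covector is the required $p_0$. \qed

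\begin{thebibliography}{99}

\bibitem{Agr} A.~Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. \textbf{79} (2009), no.~1, 45--47; updated version, arXiv:0808.4059.

\bibitem{ABB} A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

\bibitem{AS} A.~Agrachev and Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{deR} G.~de Rham, \emph{Sur la r\'eductibilit\'e d'un espace de Riemann}, Comment. Math. Helv. \textbf{26} (1952), 328--344.

\bibitem{Eis} L.~P.~Eisenhart, \emph{Symmetric tensors of the second order whose first covariant derivatives are zero}, Trans. Amer. Math. Soc. \textbf{25} (1923), 297--306.

\bibitem{JMZ} F.~Jean, S.~Maslovskaya, and I.~Zelenko, \emph{On projective and affine equivalence of sub-Riemannian metrics}, Geom. Dedicata \textbf{203} (2019), 279--319; arXiv:1801.04257.

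\bibitem{LZ} Z.~Lin and I.~Zelenko, \emph{On Eisenhart's type theorem for sub-Riemannian metrics on step $2$ distributions with $\mathrm{ad}$-surjective Tanaka symbols}, arXiv:2308.14218.

\bibitem{SZ} C.~Sinkule and I.~Zelenko, \emph{Levi-Civita's type theorem for projectively equivalent sub-Riemannian metrics on step $2$ distributions}, arXiv:2610.40288.

\bibitem{TM} P.~Topalov and V.~Matveev, \emph{Geodesic equivalence and integrability}, arXiv:math/9911062.

\bibitem{Z} I.~Zelenko, \emph{On geodesic equivalence of Riemannian metrics and sub-Riemannian metrics on distributions of corank $1$}, J. Math. Sci. \textbf{135} (2006), 3168--3194.

\end{thebibliography}

\end{document}
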